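\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\D}{{\cal D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\di}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pf}[1][]{\noindent{\it Proof#1}. }
\newcommand{\stopf}{\quad$\blacksquare$\par\medskip}

\begin{document}

\begin{center}{\Large\bf L\'evy noises from symmetry alone---\\[2mm]
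invariant measures, Jacobi fields and current groups}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent The orthogonality measures of the infinite-dimensional polynomials of Meixner's type are L\'evy noises, and their construction uses only a manifold $X$ and an intensity measure $\sigma$. We show that the second property forces the first. If $\dim X\ge2$ and $\sigma$ is smooth and infinite, then every probability measure on the space of distributions which is invariant under the compactly supported $\sigma$-preserving diffeomorphisms is a mixture of L\'evy noises. No independence, moments or regularity are assumed. Hamiltonian diffeomorphisms suffice, and the case of finite volume is also solved. On $\R^d$, one additional symmetry is enough. A stationary field is a mixture of L\'evy noises as soon as it is invariant under one compactly supported volume-preserving diffeomorphism whose displacements span $\R^d$. The same holds for a Euclidean invariant field with one non-affine symmetry. As applications, we determine the spectral measures of all covariant Jacobi fields, and we prove that every invariant state on a smooth current group is a mixture of continuous tensor products.
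\end{abstract}

\section{Introduction}

Meixner's theorem \cite{Meixner} singles out five families of orthogonal polynomials by the shape of their generating function. The corresponding measures (Gaussian, Poisson, gamma, Pascal and Meixner) all turn out to be infinitely divisible. Lytvynov \cite{Ly} treated the last three families in infinite dimensions, using Berezansky's theory of Jacobi fields \cite{Ber}. He took a manifold $X$, a measure $\sigma$ on it, and the field operators
$$\di_x^\dag+\lambda\di_x^\dag\di_x+\di_x+\di_x^\dag\di_x\di_x,\qquad x\in X.$$
He found that their spectral measure, which lives on the dual $\D'$ of $\D=C_0^\infty(X)$, has a Fourier transform of the form
\begin{equation}\label{levy}
\varphi\mapsto\exp\bigg[\int_X\psi(\varphi(x))\,\sigma(dx)\bigg],
\end{equation}
where $\psi$ is a L\'evy--Khintchine exponent. Any measure of the form \eqref{levy} will be called a L\'evy noise; a Gaussian part and a drift are allowed. Jacobi fields of more general L\'evy noises were computed in \cite{BLM}.

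All these objects are built from the pair $(X,\sigma)$ alone, so they are preserved by the diffeomorphisms which preserve $\sigma$. This suggests an inverse problem: {\it find all probability measures on $\D'$ with this invariance.} Are L\'evy noises merely the examples at hand, or does the symmetry leave no other choice?

There are three classical routes to \eqref{levy}, and each has a further hypothesis.

I) Gelfand and Vilenkin \cite{GV} assume that the field has independent values at every point.

II) B\"uhlmann \cite{Buh} and Kallenberg \cite{Kal1} derive conditional independence, or its finite-volume substitute, from exchangeability. They assume that the field can be evaluated on indicator functions and that its law is preserved by discontinuous rearrangements. A random distribution may have any order and need not have any moments. A priori it has no values on indicators, and there is no covariance with which to define them.

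III) In the noncommutative theory, Araki \cite{Ar} and Streater \cite{Str} assume that the representation of a current group is factorizable. Their construction underlies the work of Vershik, Gelfand and Graev \cite{VGG} on $SL(2,\R)$-valued currents, to which the Meixner fields are closely related \cite{AFS}.

We prove that in dimension $d\ge2$ smooth symmetry replaces all of these hypotheses, and that on $\R^d$ very little symmetry is needed.

In Section~\ref{s2} we solve the inverse problem, for volume-preserving and for Hamiltonian diffeomorphisms, in finite and infinite volume (Theorem~\ref{main}). The main step is that an invariant random distribution is automatically continuous in probability for the local $L^2$-norm (Theorem~\ref{cont}). Its proof uses an idea of Buhovsky and Ostrover \cite{BO} and Buhovsky and Stoki\'c \cite{BS1,BS2}, who bounded invariant norms by the uniform norm by writing oscillating functions as sums of pullbacks of a fixed function. In the Hamiltonian case our Lemma~\ref{eight} is, apart from the number of terms, a special case of their results. We give a direct proof which covers both cases.

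In Section~\ref{s3} we take $X=\R^d$. We show that translations and one nondegenerate compactly supported volume-preserving symmetry already force a mixture of L\'evy noises (Theorem~\ref{one}). For Euclidean invariant fields we prove an analog of the Coleman--Mandula theorem \cite{CM}: either all infinitesimal symmetries are conformal, or all are projective, or the field is a mixture of L\'evy noises (Theorem~\ref{cm}). Reflection positivity is not needed. In the opposite direction, the ergodicity of a L\'evy noise under small groups of linear maps was studied by Evans \cite{Ev}.

In Section~\ref{s4} we return to operators. We describe the covariant Jacobi fields. Then, for an arbitrary connected, simply connected Lie group $G$, we show that the invariant states on the group of smooth $G$-valued currents are exactly the mixtures of the Araki--Streater states (Theorem~\ref{curr}).

\section{Invariant measures on the space of distributions}\label{s2}

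Let $X$ be a connected smooth manifold without boundary, of dimension $d\ge2$. We treat two cases together:
\begin{itemize}
\item[(V)] $\sigma$ is a measure on $X$ with a smooth, strictly positive density;
\item[(S)] $X$ is symplectic and $\sigma$ is the Liouville measure.
\end{itemize}
We only use charts in which $\sigma$ is a constant multiple of $dx$ in case (V), and the symplectic form is a constant multiple of $\sum_jdx_{2j-1}\wedge dx_{2j}$ in case (S). A vector field $J\nabla H$, where $H$ is smooth with compact support in a chart, is called {\it admissible}. Here $J=e_i\otimes e_j-e_j\otimes e_i$ with any $i\ne j$ in case (V), and $J$ is the standard symplectic matrix in case (S). The admissible planes are all coordinate planes in case (V), and the planes $(x_{2j-1},x_{2j})$ in case (S). Let $\Gamma$ be the group generated by the flows of time-dependent admissible fields. Its elements have compact support and preserve $\sigma$. In case (S) they are Hamiltonian.

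Let $\D$ be the real space $C_0^\infty(X)$, and give $\D'$ the cylinder $\sigma$-algebra. We write $\la f\ra=\int_Xf\,d\sigma$. For a probability measure $\mu$ on $\D'$, put
$$\Phi(\varphi)=\int_{\D'}e^{i\la\omega,\varphi\ra}\,\mu(d\omega).$$
The measure $\mu$ is invariant under a diffeomorphism $h$ if $\Phi(\varphi\circ h)=\Phi(\varphi)$ for all $\varphi\in\D$.

For a Lie group $G$, let $\Psi(G)$ be the set of continuous functions $\psi:G\to\C$ which vanish at the identity and for which $e^{t\psi}$ is positive definite for all $t>0$. We give it the $\sigma$-algebra generated by evaluations. Thus $\Psi(\R)$ is the set of L\'evy--Khintchine exponents.

\begin{theorem}\label{main}
Let $\mu$ be a probability measure on $\D'$.

{\rm(i)} Let $\sigma(X)=\infty$. Then $\mu$ is $\Gamma$-invariant if and only if it is a mixture of L\'evy noises, that is,
\begin{equation}\label{mix}
\Phi(\varphi)=\int_{\Psi(\R)}e^{\la\psi\circ\varphi\ra}\,\fm(d\psi),\qquad\varphi\in\D,
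\end{equation}
for a probability measure $\fm$. This measure is unique.

{\rm(ii)} Let $\sigma(X)=1$. Then $\mu$ is $\Gamma$-invariant if and only if
\begin{equation}\label{fin}
\Phi(\varphi)=\int e^{ia\la\varphi\ra-\frac12b^2(\la\varphi^2\ra-\la\varphi\ra^2)}\prod_{j=1}^\infty\big\la e^{is_j(\varphi-\la\varphi\ra)}\big\ra\,\fm(da,db,ds)
\end{equation}
for a probability measure $\fm$ on $\R\times[0,\infty)\times\ell_2$.
\end{theorem}

\begin{remark}{\rm The condition $d\ge2$ cannot be dropped. On $\R$, the only compactly supported diffeomorphism preserving $dx$ is the identity.}\end{remark}

We call a family of random variables {\it tight} if it is bounded in probability. Theorem~\ref{main} rests on the following regularity result.

\begin{theorem}\label{cont}
Let $\mu$ be $\Gamma$-invariant and let $K\subset X$ be compact. Then the family
$$\{\la\cdot,\varphi\ra:\ \varphi\in\D,\ \supp\varphi\subset K,\ \la\varphi^2\ra\le1\}$$
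is tight.
\end{theorem}

We need three lemmas.

\begin{lemma}\label{turn}
Let $R=R'\times R''$ be an open box with closure in a chart, where $R'$ is a rectangle with center $c$ in an admissible plane. Let $\rho$ be the half-turn of $R'$ about $c$, times the identity of $R''$. For every compact $C\subset(R'\setminus\{c\})\times R''$, some element of $\Gamma$ supported in $R$ coincides with $\rho$ on $C$.
\end{lemma}

\pf Let $R'=(-a_1,a_1)\times(-a_2,a_2)$ and $q=\big((x_1/a_1)^{2p}+(x_2/a_2)^{2p}\big)^{1/p}$. For a large integer $p$ and a small $\eps>0$, we have $\eps<q<1-\eps$ on $C$. The Hamiltonian flow of $q$ on the punctured plane runs along closed curves. It commutes with dilations, so all its orbits have the same period. It commutes with $-I$, so after half a period it equals $-I$.

Take $H=F(q)\beta(x'')$. Here $F\in C_0^\infty(0,1)$ satisfies $F(t)=t$ on $[\eps,1-\eps]$, and $\beta\in C_0^\infty(R'')$ equals $1$ near the projection of $C$. On $C$, the flow of $J\nabla H$ is the planar flow.\stopf

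Fix a chart containing $[-4,4]^d$ and an integer $k\ge1$. Let $\chi=b^{\otimes d}$, where $b$ is the convolution of an even, smooth, compactly supported probability density with $k+1$ copies of $1_{[-1/2,1/2]}$. Choose an integer $M$ with $\supp\chi\subset(-M/2,M/2)^d$, and let $N$ run through the positive multiples of $4M$. For $z\in\Z^d$ and $\varphi\in C_0^\infty((-1,1)^d)$, put
$$\chi_z(x)=\chi(Nx-z),\qquad \varphi_N=\sum_{z\in\Z^d}\varphi(z/N)\chi_z.$$
This is the usual spline approximation, and
\begin{equation}\label{spline}
\varphi_N\to\varphi\quad\text{in }C^k.
\end{equation}
Indeed, by summation by parts, each derivative replaces the coefficients by their difference quotients and removes one indicator factor from $b$. As long as one such factor remains, the integer translates of the kernel form a partition of unity.

Let $Z_0=\{z\in M\Z^d:-N\le z_i<N\}$ and $Z_c=Z_0+c$ for $c\in\{0,\dots,M-1\}^d$. Each $Z_c$ has $n=(2N/M)^d$ points. The functions $\chi_z$, $z\in Z_c$, are supported in disjoint cubes of side $M/N$, which we call cells. Split $Z_c$ into pairs $\{z,z+Me_1\}$ and put
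$$\Delta_{N,c}=\sum_{\rm pairs}(\chi_{z+Me_1}-\chi_z).$$

\begin{lemma}\label{eight}
There is $u\in\D$, independent of $N$ and $c$, such that $\Delta_{N,c}$ is a sum of eight functions of the form $\pm u\circ h$ with $h\in\Gamma$.
\end{lemma}

\pf On the two cells of a pair we use the coordinates $y=Nx-z-Me_1/2$, which range over $R=(-M,M)\times(-M/2,M/2)^{d-1}$. In these coordinates $\chi_z$ and $\chi_{z+Me_1}$ become fixed functions $\chi^-$ and $\chi^+$. Since $b$ is even, Lemma~\ref{turn} gives a map $h_1$, supported in a compact set $W\subset R$, with $\chi^-\circ h_1=\chi^+$.

We next find $\eps>0$ and an admissible flow $h_2$ supported in $R$ such that
\begin{equation}\label{moser}
y_2\circ h_2=y_2+\eps\chi^-\quad\text{on }W.
\end{equation}
Put $f_t=y_2+t\chi^-$, and in case (V) use the matrix $J$ of the plane $(y_1,y_2)$. For small $t$, the first component of $J\nabla f_t=e_1+tJ\nabla\chi^-$ is at least $1/2$. Integrating along its trajectories, we solve $J\nabla f_t\cdot\nabla H_t=\chi^-$ on $\R^d$, with $H_t=0$ for $y_1=0$. As $J$ is antisymmetric, this equation reads $\di_tf_t+J\nabla H_t\cdot\nabla f_t=0$. Multiply $H_t$ by a cutoff supported in $R$ and equal to $1$ near $W$, and let $\lambda_t$ be the resulting flow. For small $t$, we have $f_t\circ\lambda_t=y_2$ on a fixed neighborhood of $W$. So $h_2=\lambda_\eps^{-1}$ satisfies \eqref{moser} if $\eps$ is small.

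Performing $h_1$ or $h_2$ in all pairs of cells at once gives elements of $\Gamma$, denoted by the same letters. Let $s$ be a smooth $M$-periodic function with $s(y_2)=y_2$ on $W\cup\supp h_2$, and let $\delta=1/\sup|s|$. Let $\beta\in C_0^\infty((-4,4)^d)$ equal $1$ near $[-3,3]^d$, and put $u_0=\beta x_1$. Take $S$ with $S'(x_2)=\delta s(Nx_2-c_2)$. The time-one map $h_3$ of the Hamiltonian $\beta S(x_2)$ acts on $[-2,2]^d$ as the shear $x\mapsto x+S'(x_2)e_1$. Hence $f=u_0\circ h_3-u_0$ equals $\delta s(y_2)$ in every pair of cells.

By \eqref{moser}, $F=f\circ h_2-f$ equals $\delta\eps\chi^-$ on each copy of $W$. Since $h_1$ is the identity outside these copies,
$$F\circ h_1-F=\delta\eps\,\Delta_{N,c}.$$
It remains to take $u=u_0/(\delta\eps)$.\stopf

\begin{lemma}\label{exch}
Consider a family of exchangeable random vectors $(\eta_1,\dots,\eta_n)$, where $n$ is even and may vary, and put $\bar\eta=n^{-1}\sum_i\eta_i$. If the sums $D=\sum_j(\eta_{2j}-\eta_{2j-1})$ are tight, then so is the family of all sums $\sum_ia_i(\eta_i-\bar\eta)$ with $a_i\in\R$ and $\sum_ia_i^2\le n$.
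\end{lemma}

\pf Put $V=\sum_j(\eta_{2j}-\eta_{2j-1})^2$ and $S=\sum_i(\eta_i-\bar\eta)^2$. The law of $D$ does not change if its terms are multiplied by independent random signs. The Paley--Zygmund inequality therefore gives $P(V>t)\le12P(D^2>t/2)$.

Given the unordered values of $\eta$, their order is uniformly random. The conditional mean of $V$ is then $nS/(n-1)\ge S$, while $V\le2S$. So $V\ge S/2$ with conditional probability at least $1/3$, and
$$P(S>t)\le36\,P(D^2>t/4).$$
Thus the variables $S$ are tight. The conditional second moment of $\sum_ia_i(\eta_i-\bar\eta)$ is $S\sum_i(a_i-\bar a)^2/(n-1)\le2S$, and Chebyshev's inequality completes the proof.\stopf

\pf[ of Theorem~\ref{cont}] By a partition of unity, it suffices to consider $\varphi\in C_0^\infty((-1,1)^d)$ with $\int\varphi^2dx\le1$, in a chart as above. The measurable sets
$$E_k=\{\omega:\ |\la\omega,f\ra|\le k\|f\|_{C^k}\text{ for all }f\in C_0^\infty((-2,2)^d)\}$$
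increase to $\D'$. So it is enough to prove, for fixed $k$, that the variables $1_{E_k}\la\cdot,\varphi\ra$ are tight.

Put $\eta_z=\la\cdot,\chi_z\ra$. Every coordinate direction lies in an admissible plane. By Lemma~\ref{turn}, any two neighboring functions $\chi_z$, $z\in Z_c$, can be interchanged by an element of $\Gamma$ which fixes the others. Hence $(\eta_z)_{z\in Z_c}$ is exchangeable. Let $\bar\eta_c$ be its average. All variables $\la\cdot,u\circ h\ra$, $h\in\Gamma$, have the same law. By Lemmas~\ref{eight} and \ref{exch}, the variables
\begin{equation}\label{tight}
\sum_{z\in Z_c}a_z(\eta_z-\bar\eta_c),\qquad\sum_za_z^2\le n,
\end{equation}
are therefore tight as $N$ and $(a_z)$ vary.

We now compare the averages. Let $A_c$ be the sum of $\eta_{z+c}$ over the $z\in Z_0$ with $z_1<-N/2$. Let $B$ be the sum of $\eta_z$ over the $z\in Z_0$ with $z_1\ge N/2$. Each sum has $n/4$ terms, so $A_c-n\bar\eta_c/4$ and $B-n\bar\eta_0/4$ are tight by \eqref{tight}. Linear Hamiltonians, cut off inside $\{x_1<0\}$, give an element of $\Gamma$ which translates the functions in $A_0$ by $c/N$ and fixes those in $B$. Hence $A_c-B$ has the law of $A_0-B$, which is tight. It follows that $n(\bar\eta_c-\bar\eta_0)$ is tight.

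Put $\alpha_c(\varphi)=n^{-1}\sum_{z\in Z_c}\varphi(z/N)$, which tends to $2^{-d}\int\varphi\,dx$. Then
\begin{equation}\label{split}
\la\cdot,\varphi_N\ra=\sum_c\sum_{z\in Z_c}\varphi(z/N)(\eta_z-\bar\eta_c)+\sum_c\alpha_c(\varphi)\,n\bar\eta_c.
\end{equation}
Apply this first to one fixed test function with nonzero integral. By \eqref{spline}, the left-hand side converges on $E_k$. So $1_{E_k}n\bar\eta_0$ is tight, and hence so is every $1_{E_k}n\bar\eta_c$.

Now let $\int\varphi^2dx\le1$. For all large $N$ we have $\sum_{z\in Z_c}\varphi(z/N)^2\le n$, and so $|\alpha_c(\varphi)|\le1$. By \eqref{split}, for each $\eps>0$ there is $t$, independent of $\varphi$, with $\mu(E_k\cap\{|\la\cdot,\varphi_N\ra|>t\})\le\eps$ for all large $N$. By \eqref{spline} and Fatou's lemma, the same bound holds for $\varphi$.\stopf

Let ${\cal B}^p$ be the space of bounded measurable maps $X\to\R^p$ which vanish outside a compact set, modulo null sets. A sequence is said to converge in ${\cal B}^p$ if it is uniformly bounded, vanishes outside a common compact set, and converges in measure. A map is called simple if it takes finitely many values. The next lemma is a form of the known approximation of measure-preserving maps by smooth ones, cf.\ \cite{Katok}.

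\begin{lemma}\label{rearr}
Let $\Lambda:{\cal B}^p\to\C$ be sequentially continuous and $\Gamma$-invariant. If $f,f'\in{\cal B}^p$ are simple and $\sigma(f=v)=\sigma(f'=v)$ for all $v\ne0$, then $\Lambda(f)=\Lambda(f')$.
\end{lemma}

\pf Call a relatively compact set $U$ good if $\Lambda(f)=\Lambda(f')$ for all simple $f,f'$ which agree outside $U$ and have the same distribution on $U$.

Let $C$ in Lemma~\ref{turn} exhaust almost all of $R$. We see that $\Lambda$ is invariant under the half-turn of $R$, extended by the identity. Such half-turns interchange neighboring dyadic subcubes of a coordinate cube $Q$. Two simple maps with the same distribution on $Q$ are limits of dyadic step maps which differ by a permutation of the subcubes. Hence $Q$ is good.

Suppose that $U,U'$ are good and $\sigma(U\cap U')>0$. We claim that $U\cup U'$ is good. One can pass from $f$ to $f'$ by finitely many interchanges of sets $A,B$ of equal measure less than $\sigma(U\cap U')$, each contained in one of $U\cap U'$, $U\setminus U'$, $U'\setminus U$. Only the case $A\subset U\setminus U'$, $B\subset U'\setminus U$ needs an argument. Choose $C\subset U\cap U'$ of the same measure, and interchange $A$ with $C$, then $B$ with $C$, then $A$ with $C$. This proves the claim. Since $X$ is connected, every compact set lies in a good set.\stopf

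\pf[ of Theorem~\ref{main}] The functionals \eqref{mix} and \eqref{fin} are clearly invariant. Conversely, let $\mu$ be invariant. By Theorem~\ref{cont}, the map $\varphi\mapsto\la\cdot,\varphi\ra$ extends to a linear map on ${\cal B}^1$ which is continuous in probability. The extended functional $\Phi$ satisfies the assumptions of Lemma~\ref{rearr}.

Exhaust $X$ by compact sets and map their successive differences onto consecutive intervals. This gives a measure isomorphism $\iota:X\to[0,\sigma(X))$. The process $Y_t=\la\cdot,1_{\{\iota\le t\}}\ra$ is continuous in probability, and by Lemma~\ref{rearr} it has exchangeable increments. If $\sigma(X)=1$, it extends to $t=1$, because its increments are stationary.

We use two classical results; see \cite{Buh,Kal1} or \cite[Chs.~11 and 16]{Kal2}. On $[0,\infty)$, such a process is a unique mixture of L\'evy processes. On $[0,1]$, it has the law of
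$$at+bB_t+\sum_js_j(1_{\{\tau_j\le t\}}-t).$$
Here $B$ is a Brownian bridge, the $\tau_j$ are uniform on $[0,1]$, and all of these are independent of each other and of the random triple $(a,b,s)$, $s\in\ell_2$. This gives \eqref{mix} or \eqref{fin} for step functions of $\iota$. Every $\varphi\in\D$ is a limit of such functions in ${\cal B}^1$, and both sides of each formula are continuous.\stopf

\section{Fields on $\R^d$ with one additional symmetry}\label{s3}

In this section $X=\R^d$ with $d\ge2$, and $\sigma$ is Lebesgue measure. We call $\mu$ {\it stationary} if it is invariant under translations, and {\it Euclidean} if it is also invariant under $SO(d)$.

\begin{theorem}\label{one}
Let $h$ be a compactly supported volume-preserving diffeomorphism such that the vectors $h(x)-x$ span $\R^d$. Every stationary probability measure on $\D'$ which is invariant under $h$ is a mixture of L\'evy noises.
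\end{theorem}

For Euclidean measures we allow much more general symmetries. Let $L=\xi\cdot\nabla+a$ be a first-order operator with smooth real coefficients. We call $\xi$ its vector part, and we identify $\xi$ with $\xi\cdot\nabla$. For $\varphi\in\D$, the solution $e^{tL}\varphi\in\D$ of $\di_t\varphi_t=L\varphi_t$, $\varphi_0=\varphi$, exists as long as the flow of $-\xi$ exists on $\supp\varphi$. We call $L$ an {\it infinitesimal symmetry} of $\mu$ if $\Phi(e^{tL}\varphi)=\Phi(\varphi)$ for all such $\varphi$ and $t$. A vector field $\xi$ is {\it conformal} if $D\xi+D\xi^T$ is everywhere a scalar matrix. It is {\it projective} if $\xi(x)=b+Ax+(c\cdot x)x$.

\begin{theorem}\label{cm}
Let $\mu$ be a Euclidean probability measure on $\D'$ which is not a mixture of L\'evy noises. Then the vector parts of its infinitesimal symmetries are either all conformal or all projective.
\end{theorem}

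\begin{corollary}\label{nonaff}
Let $\mu$ be Euclidean. Suppose that $\Phi(m\cdot(\varphi\circ h))=\Phi(\varphi)$ for all $\varphi\in\D$, where $h$ is a non-affine diffeomorphism of $\R^d$ and $m$ is a smooth function without zeros. Then $\mu$ is a mixture of L\'evy noises.
\end{corollary}

\begin{remark}{\rm If $\mu$ is ergodic under translations, the mixture consists of a single L\'evy noise. The spanning condition in Theorem~\ref{one} is necessary. If the displacements lie in a proper subspace $U$, take a Gaussian field which is white along $U$ and constant along $U^\perp$.}\end{remark}

\begin{remark}{\rm Both alternatives of Theorem~\ref{cm} occur. The Gaussian measure with covariance $|x-y|^{-s}$, $0<s<d$, has the symmetry $\xi\cdot\nabla+(1-\frac s{2d})\dv\xi$ for every M\"obius field $\xi$. Next, let $\Lambda\subset\R^d\times\R$ be a Haar-distributed unimodular lattice, and put
$$\omega=\sum_{(y,t)\in\Lambda,\ t\ne0}|t|^{-d-2}\delta_{y/t}.$$
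The action of $SL(d+1,\R)$ on lattices makes every projective field the vector part of a symmetry. This random measure has collinear triples of atoms, so its law is not a mixture of L\'evy noises.}\end{remark}

Let $\fs$ be the set of infinitesimal symmetries of $\mu$. We give first-order operators the topology of $C^\infty$-convergence of their coefficients on compact sets. The subscript $\C$ denotes complexification, and the dot product on $\C^d$ is bilinear.

\begin{lemma}\label{alg}
The set $\fs$ is a closed Lie algebra. Each of the following conditions implies that $\mu$ is a mixture of L\'evy noises:
\begin{itemize}
\item[\rm(a)] $e^{ik\cdot x}v\in\fs_\C$ for a dense set of $k\in\R^d$ and all $v\perp k$;
\item[\rm(b)] $e^{ik\cdot x}Jk\in\fs_\C$ for a dense set of $k\in\R^d$, where $J$ is a real invertible antisymmetric matrix.
\end{itemize}
\end{lemma}

\pf It suffices to check the definition of a symmetry for small $|t|$. For a given $\varphi$, we may thus cut off all coefficients outside a large ball. Then $e^{tL}\varphi\in\D$ depends continuously on $L$, and the product formulas
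$$e^{t(L+L')}\varphi=\lim_n(e^{tL/n}e^{tL'/n})^n\varphi,\qquad e^{t^2[L,L']}\varphi=\lim_n(e^{tL/n}e^{tL'/n}e^{-tL/n}e^{-tL'/n})^{n^2}\varphi$$
hold in $\D$. These are the standard formulas for flows on $\R^d\times\R$, see \cite{Nel} or \cite[Appendix~B]{BGH}. As $\Phi$ is continuous, the first assertion follows.

By Fourier inversion, (a) implies that $\fs$ contains all compactly supported divergence-free fields. Likewise, (b) implies that it contains $J\nabla H$ for all $H\in\D$. Time-dependent flows are limits of products of autonomous ones. So Theorem~\ref{main} applies, in case (V) or (S) respectively.\stopf

\pf[ of Theorem~\ref{one}] Let $\fs_0$ consist of the compactly supported divergence-free vector fields in $\fs$. It contains the fields $h_*\di_j-\di_j$. Their values span $\R^d$: if a vector $p$ is orthogonal to them, then $p\cdot(h(x)-x)$ is constant, hence zero, so $p=0$.

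For $k\in\R^d$, let $V(k)\subset k^\perp\subset\C^d$ be the complex span of the Fourier transforms $\hat\xi(k)$, $\xi\in\fs_0$. Integrating the translates of $\xi$ against $e^{ik\cdot y}$, we get $e^{ik\cdot x}v\in\fs_\C$ for all $v\in V(k)$. The bracket of such a field with an element of $\fs_0$ lies in $(\fs_0)_\C$. Its Fourier transform at $k+l$ gives
\begin{equation}\label{br}
(v\cdot l)w-(w\cdot k)v\in V(k+l),\qquad v\in V(k),\ w\in V(l).
\end{equation}
Let $r\ge1$ be the maximal dimension of $V(k)$. By analyticity, it is attained on an open dense set, on which $V(k)$ varies continuously.

{\it Case $r\ge2$.} Call $(k,l)$ regular if $V(k)$, $V(l)$ and $V(k+l)$ have dimension $r$, $V(k)\not\subset l^\perp$, and $V(l)\not\subset k^\perp$. Regular pairs form an open dense set. For such a pair, take $v\cdot l=w\cdot k=1$ in \eqref{br}. Since $(w-v)\cdot k=1$, the space $V(k+l)\cap k^\perp$ has dimension $r-1$. By \eqref{br}, it contains both $V(k)\cap l^\perp$ and $V(l)\cap k^\perp$. Comparing dimensions, we get
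\begin{equation}\label{cap}
V(k)\cap l^\perp=V(l)\cap k^\perp.
\end{equation}
Choose $k,l,l'$ pairwise regular and such that $l,l'$ are independent as functionals on $V(k)$. Then \eqref{cap} gives $V(k)\subset V(l)+V(l')$. This persists for nearby $k$, hence for all $k$ by analyticity. So $V(l)+V(l')=\C^d$. By \eqref{cap} for the pair $(l,l')$, this sum has dimension at most $r+1$. Thus $r=d-1$, and condition (a) of Lemma~\ref{alg} holds.

{\it Case $r=1$.} Put $v=\hat\xi$ for some nonzero $\xi\in\fs_0$. By \eqref{br},
$$v(k+l)\wedge\big((v(k)\cdot l)\,v(l)-(v(l)\cdot k)\,v(k)\big)=0.$$
Let $p$ be the lowest nonzero homogeneous term of the Taylor series of $v$ at $0$. Then $p(y)\cdot y=0$. Fix $l$ with $w=v(l)\ne0$, and put $T=Dv(l)$. Set $k=ty$ and take the lowest order in $t$:
$$\big((p(y)\cdot l)\,Ty+(w\cdot y)\,p(y)\big)\wedge w=0.$$
We may divide $p$ by the greatest common divisor of its components, and we assume that this has been done. Contracting with $y$ gives
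$$(w\cdot y)^2p(y)=(p(y)\cdot l)\big((Ty\cdot y)\,w-(w\cdot y)\,Ty\big).$$
Hence the polynomial $p(y)\cdot l$ is nonzero and divides $(w\cdot y)^2$. As $p(y)\cdot y=0$, the degree of $p$ is $1$ or $2$.

If the degree were $2$, all quadratic forms $p\cdot l$, $l\in\R^d$, would have rank at most one. The components of $p$ would then be proportional, whereas they are coprime. So $p(y)=Jy$ with $J$ antisymmetric, and $V(l)=\C Jl$ whenever $v(l)\ne0$. These lines span $\C^d$, so $J$ is invertible. Since $v(-l)=\overline{v(l)}$, the matrix $J^{-1}\bar J$ is scalar, and we may take $J$ real. Thus condition (b) of Lemma~\ref{alg} holds.\stopf

For Theorem~\ref{cm} we need the following fact. It belongs to the classical theory of primitive Lie algebras of vector fields \cite{Car}; we include a proof. We identify $\fsl(d)$ with the traceless linear fields, and write $S_2$ for the space of divergence-free homogeneous quadratic fields.

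\begin{lemma}\label{poly}
Let $\fq$ be a Lie algebra of polynomial vector fields containing the infinitesimal translations and rotations. If $\fq$ contains a non-conformal field and a non-projective field, then it contains $\fsl(d)$ and $S_2$.
\end{lemma}

\pf The algebra $\fq$ is closed under partial derivatives. Differentiate a non-conformal element until the traceless symmetric part of its derivative is a nonzero constant. We obtain $\xi=Ax+\eta\in\fq$, where $A\ne0$ is traceless symmetric and $\eta$ is conformal.

We claim that the linear term of $\xi$ lies in $\fq$. This is clear if $\deg\eta\le1$. Otherwise, a suitable derivative of the leading term of $\eta$ is a nonzero homogeneous quadratic conformal field $2(b\cdot x)x-|x|^2b$. Its derivative in the direction $b$ is $2|b|^2x$. So $\fq$ contains the Euler field $x$, and therefore contains all homogeneous terms of its elements. This proves the claim. The traceless symmetric matrices form a nontrivial irreducible $\mathfrak{so}(d)$-module, so $\fq\supset\fsl(d)$.

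Next, consider the trace-free part of the second derivative,
$$(P\xi)^i_{jk}=\di_j\di_k\xi^i-\delta^i_jp_k-\delta^i_kp_j,\qquad p=\frac{\nabla\dv\xi}{d+1}.$$
If $P\xi=0$, the symmetry of third derivatives gives $\delta^i_k\di_lp_j=\delta^i_l\di_kp_j$, so $p$ is constant. Thus the kernel of $P$ consists of the projective fields. Differentiate a non-projective element of $\fq$ until its image under $P$ is a nonzero constant. The result is the sum of a projective field and a nonzero element of $S_2$. The $\fsl(d)$-module $S_2$ is irreducible of dimension $d(d-1)(d+2)/2$. The irreducible constituents of the projective fields have dimension at most $d^2-1$, which is smaller. By complete reducibility, $S_2\subset\fq$.\stopf

\pf[ of Theorem~\ref{cm}] An element of $\fs$ is determined by its vector part. Indeed, suppose that a function $a\in\fs$ is positive on an open set $U$. For $\varphi\in C_0^\infty(U)$ we have $e^{-ta}\varphi\to0$ in $\D$ as $t\to\infty$, so $\Phi(\varphi)=1$. By stationarity, $\mu=\delta_0$. This is a L\'evy noise, contrary to the assumption.

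Let $\fp$ consist of the elements of $\fs$ with polynomial coefficients, and let $\fq$ be the algebra of their vector parts.

{\it Step 1: the fields in $\fq$ are all conformal or all projective.} Suppose not. By Lemma~\ref{poly}, $\fq$ contains $\fsl(d)$ and $S_2$. For $\xi\in\fq$, define $a(\xi)$ by $\xi+a(\xi)\in\fs$. Then $a$ vanishes on translations, and
$$a([\xi,\eta])=\xi\cdot\nabla a(\eta)-\eta\cdot\nabla a(\xi).$$
Taking $\eta=\di_j$, we see that $a(\xi)$ is constant for $\xi\in\fsl(d)$. Since $\fsl(d)$ is perfect, $a$ vanishes on it. In the same way, $a(\xi)$ is constant for $\xi\in S_2$, and then zero because $S_2=[\fsl(d),S_2]$. So $\fsl(d)$ and $S_2$ lie in $\fs$. Now
$$[x_2^2\di_2-2x_1x_2\di_1,\ x_2^n\di_1]=(n+2)x_2^{n+1}\di_1,$$
so $x_2^n\di_1\in\fs$ for all $n$. Summing the exponential series and rotating, we obtain condition (a) of Lemma~\ref{alg}. This is a contradiction.

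{\it Step 2: $\fs_\C$ contains no nonzero operator $L=e^{k\cdot x}(v\cdot\nabla+\alpha)$ with $k,v\in\C^d$, $\alpha\in\C$ and $k\cdot k\ne0$.} Suppose that it does; then $v\ne0$. By analytic continuation, $\fs_\C$ also contains the images of $L$ under $SO(d,\C)$. So we may assume that $k=\kappa e_1$ with $\kappa\ne0$, and that $(v_1,v_2)\ne0$. Let $R_t$ be the rotation by the angle $t$ in the plane $(x_1,x_2)$, and let $L_t$ be the rotated operator. Then
$$[L_t,L_\pi]=e^{(R_tk-k)\cdot x}\big(c(t)\cdot\nabla+\gamma(t)\big),\qquad c(t)=-(R_tv\cdot k)R_\pi v-(R_\pi v\cdot R_tk)R_tv.$$
The first component of $c(t)$ is
$$\kappa(v_1\cos t-v_2\sin t)(v_1+v_1\cos t+v_2\sin t),$$
which is not identically zero. All Taylor coefficients of $[L_t,L_\pi]$ at $t=0$ lie in $\fp_\C$. The first nonzero one, say that of $t^j$, has constant coefficients, and its vector part $c_j$ is nonzero. Since $R_tk-k=\kappa te_2+O(t^2)$, the vector part of the coefficient of $t^{j+3}$ has leading term $(\kappa x_2)^3c_j/6$. This field is neither conformal nor projective, contrary to Step~1.

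{\it Step 3: $\fp$ is dense in $\fs$.} Let $W\subset C^\infty(\R^d)$ be the closed span of all coefficients of elements of $\fs_\C$. It is invariant under translations and rotations. Fix $k\in\C^d$ with $k\cdot k\ne0$, and regard $\fs_\C$ as a closed subspace of $C^\infty(\R^d)^{d+1}$. By Step~2 and the Hahn--Banach theorem, it is annihilated by compactly supported vector distributions $u^1,\dots,u^{d+1}$ with $\det(\la u^j_i,e^{k\cdot x}\ra)\ne0$. By translation invariance, the coefficients $f_i$ of any element of $\fs_\C$ satisfy $\sum_i\check u^j_i*f_i=0$, where the check denotes reflection. By Cramer's rule, convolution with the determinant $b=\det(\check u^j_i)$, computed in the convolution ring, annihilates $W$. It does not annihilate $e^{k\cdot x}$. Thus $e^{k\cdot x}\notin W$ whenever $k\cdot k\ne0$.

Brown, Schreiber and Taylor \cite{BST} proved that a closed subspace of $C^\infty(\R^d)$ which is invariant under translations and rotations is the closed span of the functions $p(x)e^{k\cdot x}$, with $p$ a polynomial, that it contains. Together with a nonzero function of this form, $W$ contains $e^{k\cdot x}$. So only exponents with $k\cdot k=0$ occur, and the Laplacian $\Delta$ acts nilpotently on each of these functions.

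The rotational average of $b*\bar{\check b}$ is nonzero, since the Fourier transform of $b*\bar{\check b}$ is nonnegative. It also annihilates $W$. Its Laplace transform is $(k\cdot k)^mB(k\cdot k)$ for some $m\ge0$ and some entire $B$ with $B(0)\ne0$. On the functions just described it acts as $\Delta^mB(\Delta)$, and $B(\Delta)$ is invertible there. Hence $\Delta^mW=0$.

In particular, the elements of $W$ are real analytic. A homogeneous polynomial of degree $n$ annihilated by $\Delta^m$ involves only spherical harmonics of degree greater than $n-2m$. So every $SO(d)$-finite element of $W$ is a polynomial. The $SO(d)$-finite elements of $\fs$ are dense in $\fs$, and we have just shown that they lie in $\fp$.

The theorem follows from Steps 1 and 3.\stopf

\pf[ of Corollary~\ref{nonaff}] Suppose that $\mu$ is not a mixture. The given symmetry normalizes $\fs$. By Theorem~\ref{cm}, $h$ takes the infinitesimal motions to complete fields which are conformal or projective. Such fields are affine. Indeed, a complete projective field preserves the hyperplane at infinity. A complete conformal field fixes the point at infinity if $d\ge3$, and generates automorphisms of $\C$ if $d=2$. Thus $h$ conjugates motions to affine maps.

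After composing $h$ with an affine map, we may assume that $h(0)=0$ and $Dh(0)=I$. Then $h$ commutes with $SO(d)$, and $h_*\di_b=b+B(b,x)$ for an $SO(d)$-equivariant bilinear map $B$. These fields commute, so $B$ is symmetric. The vector $B(b,b)$ is fixed by all rotations that send $b$ to $\pm b$, and is therefore zero. Hence $B=0$ and $h$ is the identity, a contradiction.\stopf

\section{Covariant Jacobi fields and current groups}\label{s4}

We return to the setting of Section~\ref{s2} and assume that $\sigma(X)=\infty$.

Let $(a(\varphi))_{\varphi\in\D}$ be commuting selfadjoint operators, depending linearly on $\varphi$, such that $\varphi\mapsto e^{ia(\varphi)}$ is a strongly continuous representation of $\D$ with a cyclic unit vector $\Omega$. The Jacobi fields of \cite{Ly} are of this type. By the Minlos theorem, $(\Omega,e^{ia(\varphi)}\Omega)$ is the Fourier transform of a measure $\mu$ on $\D'$, the spectral measure. The operator $a(\varphi)$ is then realized as multiplication by $\la\cdot,\varphi\ra$ in $L^2(\D';\mu)$. We call the field {\it covariant} if there are unitary operators $U_h$, $h\in\Gamma$, with $U_h\Omega=\Omega$ and $U_ha(\varphi)U_h^{-1}=a(\varphi\circ h^{-1})$.

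\begin{corollary}
The spectral measure of a covariant field is a mixture of L\'evy noises. If the only vectors fixed by all $U_h$ are the multiples of $\Omega$, then it is a single L\'evy noise.
\end{corollary}

\pf The first assertion is Theorem~\ref{main}. Restricting $\fm$ in \eqref{mix} to a measurable set gives an invariant measure with a bounded density with respect to $\mu$. Under the second assumption, this density is constant. By the uniqueness of $\fm$, every measurable set then has $\fm$-measure $0$ or $1$.\stopf

We now give up commutativity. Let $G$ be a connected, simply connected Lie group with Lie algebra $\mathfrak g$. Let ${\cal G}$ be the group of smooth maps $X\to G$ generated by the maps $\exp(\varphi e)$, where $\varphi\in\D$ and $e\in\mathfrak g$. By a {\it state} we mean a positive definite function $\Phi$ on ${\cal G}$ with $\Phi(1)=1$, such that $\varphi\mapsto\Phi(\exp(\varphi e))$ is continuous on $\D$ for each $e$. A connected Lie group which is not simply connected is handled by passing to its universal cover.

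\begin{theorem}\label{curr}
A state on ${\cal G}$ is $\Gamma$-invariant if and only if
\begin{equation}\label{as}
\Phi(g)=\int_{\Psi(G)}\exp\bigg[\int_X\psi(g(x))\,\sigma(dx)\bigg]\,\fm(d\psi),\qquad g\in{\cal G},
\end{equation}
for a probability measure $\fm$. This measure is unique.
\end{theorem}

\pf Each exponential in \eqref{as} is a pointwise limit of finite products $\prod_je^{t_j\psi(g(x_j))}$ with $t_j>0$. So \eqref{as} defines an invariant state.

Conversely, let $\Phi(g)=(\Omega,\pi(g)\Omega)$ be an invariant state, written through its cyclic representation. Put $\ell(g)=\|\pi(g)\Omega-\Omega\|$. Then $\ell(gg')\le\ell(g)+\ell(g')$ and $\|\pi(g)\Omega-\pi(g')\Omega\|=\ell(g^{-1}g')$.

{\it Step 1: continuity.} Fix a basis $e_1,\dots,e_r$ of $\mathfrak g$. On some neighborhood $O$ of $1\in G$ we have $v=\prod_i\exp(t_i(v)e_i)$, with bounded smooth functions $t_i$ vanishing at $1$. So every smooth $O$-valued map with compact support lies in ${\cal G}$. Apply the Minlos theorem and Theorem~\ref{cont} to each functional $\Phi(\exp(\varphi e_i))$. By the subadditivity of $\ell$, we obtain:
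\begin{itemize}
\item[$(*)$] If $g_n$ are smooth $O$-valued maps, supported in a fixed compact set and tending to $1$ in measure, then $\ell(g_n)\to0$.
\end{itemize}

Let $F:\R^p\to G$ be smooth with $F(0)=1$. For $\varphi,\varphi'\in\D^p$ and $\varphi^j=\varphi+\frac jm(\varphi'-\varphi)$, we have
$$F(\varphi)^{-1}F(\varphi')=\prod_{j=1}^mF(\varphi^{j-1})^{-1}F(\varphi^j).$$
All factors are $O$-valued once $m$ is large, depending only on $F$ and on a uniform bound for $\varphi,\varphi'$. In particular, $F(\varphi)\in{\cal G}$. By $(*)$, the map $\varphi\mapsto\pi(F(\varphi))\Omega$ extends to a sequentially continuous map $\Omega_F$ on ${\cal B}^p$.

{\it Step 2: simple currents.} Let ${\cal S}$ be the group of simple measurable maps $X\to G$ which equal $1$ outside a compact set. Since $G$ is connected, each $s\in{\cal S}$ has the form $F(f)$ with $f$ simple. We claim that $\Omega_F(f)$ depends only on $s$.

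Suppose that $F(f)=F'(f')$, where $f=\sum_jv_j1_{A_j}$ and $f'=\sum_jv'_j1_{A_j}$ with disjoint sets $A_j$. Choose $\theta_{j,n}\in\D$ with values in $[0,1]$, with disjoint supports for different $j$, and converging to $1_{A_j}$ in ${\cal B}^1$. Then
$$F\Big(\sum_jv_j\theta_{j,n}\Big)^{-1}F'\Big(\sum_jv_j'\theta_{j,n}\Big)=\prod_j\gamma_j(\theta_{j,n}),\qquad\gamma_j(t)=F(tv_j)^{-1}F'(tv'_j).$$
Each $\gamma_j:[0,1]\to G$ is a loop based at $1$. Subdividing a smooth contraction of $\gamma_j$, we write it as a finite pointwise product of $O$-valued loops $\gamma$ based at $1$. Each sequence $\gamma(\theta_{j,n})$ satisfies the assumptions of $(*)$. This proves the claim.

Write $\Omega(s)=\Omega_F(f)$ and $\Phi(s)=(\Omega,\Omega(s))$. Using the map $(v,v')\mapsto F(v)^{-1}F'(v')$, we get $\Phi(s^{-1}s')=(\Omega(s),\Omega(s'))$. So $\Phi$ is positive definite on ${\cal S}$. By Lemma~\ref{rearr}, $\Phi(s)$ depends only on the distribution of $s$.

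{\it Step 3: decomposition.} This step follows the method of St\o rmer's de Finetti theorem \cite{Sto}. Let $(\pi_1,\Omega_1)$ be the cyclic representation of ${\cal S}$ defined by $\Phi$. Given $s\in{\cal S}$, choose $s_n\in{\cal S}$ with the distribution of $s$, whose supports leave every compact set. For $s',s''\in{\cal S}$ and large $n$, the number $\Phi(s's_ns'')$ depends neither on $n$ nor on this choice. Hence $\pi_1(s_n)$ converges weakly to an operator $Z(s)$. This operator lies in the center of $\pi_1({\cal S})''$ and depends only on the distribution of $s$. Taking iterated limits, we see that $Z(ss')=Z(s)Z(s')$ if $s$ and $s'$ differ from $1$ on disjoint sets. Also $\Phi(s)=(\Omega_1,Z(s)\Omega_1)$.

Identify the center with $L^\infty(\Theta,P)$, so that the vector state of $\Omega_1$ becomes the integral with respect to $P$. Write $Z_t(v)=Z(s)$ when $s$ equals $v\in G$ on a set of measure $t$ and equals $1$ elsewhere. Then $Z_{t+t'}=Z_tZ_{t'}$ and $Z_t(1)=1$. The function $Z_t$ is positive definite, because $\sum\bar c_ic_jZ_t(v_i^{-1}v_j)$ is a weak limit of positive operators. By Step~1, $\int Z_t(v)\,dP\to1$ as $v\to1$. Therefore $Z_t:G\to L^2(P)$ is continuous.

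Choose a jointly measurable version of $Z_t(v)(\theta)$, and test it against a countable dense subset of $L^1(G)$. For almost every $\theta$, it is a bounded function of positive type on $G$. Such a function agrees almost everywhere with a continuous positive definite function \cite[Sect.~3.3]{Fol}, which we denote by $z_{t,\theta}$. By Fubini's theorem and continuity, for each $v$ we have $Z_t(v)(\theta)=z_{t,\theta}(v)$ almost surely. Thus, for almost every $\theta$,
$$z_{t+t',\theta}=z_{t,\theta}\,z_{t',\theta},\qquad z_{t,\theta}(1)=1$$
for all rational $t,t'>0$.

The indicator of $\{z_{1,\theta}\ne0\}$ is the limit of $|z_{1/n,\theta}|^2$. It is positive definite and continuous at $1$, hence continuous, hence equal to $1$. As $G$ is simply connected, $z_{1,\theta}=e^{\psi_\theta}$ for a unique continuous $\psi_\theta$ vanishing at $1$. By connectedness, $z_{t,\theta}=e^{t\psi_\theta}$ for all rational $t>0$, so $\psi_\theta\in\Psi(G)$.

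Let $\fm$ be the law of $\psi_\theta$. Then \eqref{as} holds for all $s\in{\cal S}$ whose nontrivial level sets have rational measure. Every $g\in{\cal G}$ has the form $F(\varphi)$ with $\varphi\in\D^p$. Approximate $\varphi$ in ${\cal B}^p$ by simple maps whose nonzero level sets have rational measure. Step~1 and dominated convergence give \eqref{as} for $g$.

{\it Step 4: uniqueness.} Formula \eqref{as} extends by continuity to ${\cal S}$. So $\Phi$ determines the $\fm$-integrals of the bounded functions $\exp\sum_jt_j\psi(v_j)$, $t_j>0$. These functions are closed under multiplication and complex conjugation, and they generate the $\sigma$-algebra of $\Psi(G)$. By the monotone class theorem, $\Phi$ determines $\fm$.\stopf

\end{document}
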